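\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bS}{\overleftarrow{S}}
\newcommand{\bR}{\overleftarrow{R}}
\newcommand{\fS}{\overrightarrow{S}}
\newcommand{\fR}{\overrightarrow{R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\del}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pairwise wave interactions: a short proof]{A short proof of the classification of pairwise wave interactions in ideal polytropic gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Endres and Jenssen determined the outcome of every interaction of two elementary waves in one-dimensional flow of an ideal polytropic gas. We give a short, self-contained proof of their classification, for all wave strengths and all adiabatic constants $\gamma>1$. The outgoing contact is read off from one entropy balance. For overtaking waves, Lagrange's identity gives the type of the reflected wave when both incoming waves are shocks. The boundary values of the same identity then control the two cases that involve a rarefaction. The thresholds $\gamma=\frac53$ and $\gamma=2$ both come from this one computation.
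\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that two elementary waves (shocks, centered rarefactions or contacts) approach each other in a one-dimensional ideal polytropic gas. The states $U_l$ and $U_r$ on the far left and far right define a Riemann problem. Its solution consists of a backward wave, a contact or a vacuum, and a forward wave. The \emph{interaction problem} asks for the types of these outgoing waves in terms of the incoming strengths.

\begin{remark}
This is the notion of interaction used in Glimm's scheme \cite{gl} and in \cite{cej}. The passage of a wave through a rarefaction fan of positive width is a different question and is not studied here.
\end{remark}

The subject is classical. Von Neumann \cite{vn} found that two overtaking shocks reflect a rarefaction when $\gamma\le\frac53$; Conway and Rosencrans \cite{cr} give a proof. Many other cases are treated in the books \cite{cf,rj,sm}. Chang and Hsiao \cite{ch} listed the possible outcomes of all ten essentially different interactions and identified the special values $\gamma=\frac53$ and $\gamma=2$. Chen, Endres and Jenssen \cite{cej} completed the picture by locating the curves, in the plane of incoming strengths, across which an outgoing wave changes type or a vacuum forms. Their proof is long, mainly because of the overtaking interactions. We know of no other proof of the complete classification.

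Our aim is a short proof of all three theorems of \cite{cej}, including the information that is conveyed there by diagrams. Only the standard wave curves and the standard solution of the Riemann problem are taken as known. The savings come from three sources.

\begin{enumerate}
\item \emph{Contacts.} In \cite{cej} the contact produced by overtaking waves is analyzed in a second parametrization of the wave curves, in ten cases. The hardest case needs the concavity of an implicitly defined function, which is reduced to a polynomial inequality in two variables. We keep one parametrization and use one entropy balance, \eqref{entropy}. Every interaction of a shock with a rarefaction of the same family then follows from the fact that the outgoing backward pressure ratio is smaller than that of the incoming shock. The hard case follows from the monotonicity of the explicit function $\lambda$ in \eqref{defs}.
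\item \emph{Reflected waves.} For two overtaking shocks we factor the relevant function by Lagrange's identity (Lemma \ref{key}). The factorization extends to the edges of the shock--shock quadrant, where it supplies the derivatives needed in the two neighboring quadrants. In one of these the problem reduces to comparing two values of a function of one variable. The result is a single sign formula, \eqref{signF}.
\item \emph{Transmitted waves.} In all three groups of interactions their types follow from the monotonicity of one function, $\Phi$.
\end{enumerate}

Several ingredients are not new. Deciding the type of a wave by evaluating a monotone function of the intermediate pressure is a standard device; see \cite{cr,cej}. From \cite{cej} we take the functions $M$, $m$, $H$ and $\alpha$, the comparison with $\frac12$ that proves (P1) below, the derivative \eqref{gprime} and its use in shock--rarefaction interactions, and equation \eqref{IId}. The computation of the vacuum conditions is also essentially theirs. The superadditivity in (P2) is the polytropic case of the triple-shock entropy theorem of Henderson and Menikoff \cite{hm}. The identity \eqref{three} is familiar from the theory of three-shock configurations \cite{cf} and also occurs in \cite{cej}.

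Section \ref{s:euler} recalls the wave curves and lists the five properties of them that we need. Section \ref{s:results} states the results. Head-on interactions are treated in Section \ref{s:I}, interactions with a contact in Section \ref{s:II}, and overtaking interactions in Sections \ref{s:IIIi}--\ref{s:IIIiii}. The five properties are proved in Section \ref{s:aux}, independently of Sections \ref{s:results}--\ref{s:IIIiii}.

Throughout, $X\doteq Y$ means that $X$ and $Y$ \emph{have the same sign}: both are positive, both are zero, or both are negative.

\section{The Euler system, wave curves, and Riemann problems}\label{s:euler}

\subsection{The equations}
With a Lagrangian mass coordinate $\xi$, the specific volume $\tau$, velocity $u$ and pressure $p$ satisfy
\[
\tau_t-u_\xi=0,\qquad u_t+p_\xi=0,\qquad
\Big(\frac{p\tau}{\gamma-1}+\frac{u^2}2\Big)_t+(up)_\xi=0,
\]
where $\gamma>1$. We use the constants
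\[
a=\frac{\gamma-1}{\gamma+1},\qquad
\zeta=\frac{a}{1+a}=\frac{\gamma-1}{2\gamma}<\frac12,\qquad
\kappa=\sqrt{1-a},\qquad
\nu=\frac{\sqrt{1-a^2}}{a}=\frac{\kappa}{\sqrt{a\zeta}}.
\]
The values $\gamma=\frac53$ and $\gamma=2$ correspond to $a=\frac14$ and $a=\frac13$. Put
\[
w=\sqrt{\tau p},\qquad s=\log(wp^{-\zeta}).
\]
Up to normalization, $w$ is the sound speed and $s$ is the specific entropy.

\subsection{Wave curves}
Define $\phi$, $\psi$ and $M=\sqrt{q\phi(q)}$ by
\begin{align*}
&\phi(q)=q^{-1/\gamma},&&\psi(q)=\nu(q^\zeta-1),&&M(q)=q^\zeta&&(0<q\le1),\\
&\phi(q)=\frac{1+aq}{q+a},&&\psi(q)=\frac{\kappa(q-1)}{\sqrt{q+a}},&&M(q)=\sqrt{\frac{q(1+aq)}{q+a}}&&(q\ge1).
\end{align*}
Let $\sigma(q)=\log(M(q)/q^\zeta)$, and set $\psi(0)=-\nu$ and $\sigma(0)=0$.

A backward wave moves into the state on its left, and a forward wave into the state on its right. Denote that state by $(\bar\tau,\bar u,\bar p)$. If the pressure behind the wave is $q\bar p$, then the state behind the wave has
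\begin{equation}\label{curves}
\tau=\phi(q)\bar\tau,\qquad u=\bar u\mp\psi(q)\bar w,\qquad w=M(q)\bar w,\qquad s=\bar s+\sigma(q),
\end{equation}
with the upper sign for backward waves. The wave is a shock if $q>1$ and a rarefaction if $q<1$; see \cite[Chapter 18]{sm}. Across a contact, $u$ and $p$ do not change.

As in \cite{cej}, the \emph{strength} of a backward or forward wave is $p_{\rm right}/p_{\rm left}$, and that of a contact is $\tau_{\rm right}/\tau_{\rm left}$. Thus backward shocks have strength $>1$ and forward shocks have strength $<1$. Across a contact of strength $c$, read from left to right, $w$ is multiplied by $\sqrt c$ and $s$ increases by $\frac12\log c$.

We shall use the auxiliary functions
\begin{equation}\label{defs}
\begin{aligned}
\Phi(p,q)&=\psi(q)-M(q)\psi(p/q),&
\lambda(q)&=\frac{\psi(q)}{M(q)-1}\quad(q>1),\\
g(q)&=\frac{q^{1-\zeta}\psi'(q)}{\nu\zeta},&
\alpha(q)&=-\frac{\psi(1/q)}{M(1/q)}-\psi(q).
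\end{aligned}
\end{equation}
Note that $\Phi(p,1)=-\psi(p)$ and $\Phi(q,q)=\psi(q)$. Also, $\Phi(0,q)=\psi(q)+\nu M(q)$, which equals $\nu(2q^\zeta-1)$ for $q\le1$.

\begin{lemma}\label{aux}
For every $\gamma>1$ the following hold.
\begin{itemize}
\item[(P1)] $\psi$ and $M$ are $C^2$ on $(0,\infty)$. The derivatives of $\psi$, $M$ and $\psi/M$ are positive, and $\del_q\Phi>0>\del_p\Phi$ for $p,q>0$.
\item[(P2)] $\sigma$ vanishes on $[0,1]$ and increases strictly to $\infty$ on $[1,\infty)$. For each $t>1$ the difference $\sigma(tq)-\sigma(q)$ is strictly increasing in $q\ge1$. In particular, $\sigma(tq)>\sigma(t)+\sigma(q)$ for $t,q>1$.
\item[(P3)] $\lambda$ is positive and strictly decreasing, and $\lambda(1+)=\nu$.
\item[(P4)] $g=1$ on $(0,1]$. There is $q_1\ge1$ such that $g$ is non-increasing on $(0,q_1]$ and strictly increasing on $[q_1,\infty)$.
\item[(P5)] There is $y_0>0$ with $y_0-1\doteq\gamma-\frac53$ such that $\alpha(q)\doteq y_0-q$ for all $q\ne1$.
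\end{itemize}
\end{lemma}

\subsection{Riemann problems and vacuum}
Let $B$, $C$, $F$ be the strengths of the backward wave, contact and forward wave in the solution of the Riemann problem $(U_l,U_r)$. If $p_*$ is the pressure at the contact, then
\[
B=p_*/p_l,\qquad G:=1/F=p_*/p_r .
\]
By \eqref{curves}, the velocities on the two sides of the contact agree exactly when $p_*$ is a zero of
\[
\cF(p)=u_l-u_r-w_l\,\psi(p/p_l)-w_r\,\psi(p/p_r).
\]
This function decreases strictly to $-\infty$. If $\cF(0)>0$, it has a unique positive zero $p_*$. If $\cF(0)\le0$, the solution consists of two rarefactions separated by a vacuum, and we put $p_*=B=G=0$ and $F=\infty$. In both cases
\begin{equation}\label{test}
p_*-p\doteq\cF(p)\qquad\text{for all }p>0.
\end{equation}
Comparing $w$ and $s$ on the two sides of the contact gives
\begin{align}
\sqrt C&=\frac{w_rM(G)}{w_lM(B)},\label{speed}\\
\tfrac12\log C&=s_r-s_l+\sigma(G)-\sigma(B).\label{entropy}
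\end{align}
When there is a vacuum we define $C$ by \eqref{entropy}. It then records the entropy jump across the vacuum, in agreement with the convention of \cite{cej}.

The strengths $B$, $C$, $F$ do not change if we add a constant to $u$ or change the units of $\tau$ and $p$. We may therefore normalize any one state to $(\tau,u,p)=(1,0,1)$.

\section{Pairwise interactions and statement of results}\label{s:results}

\subsection{The ten interactions}
Write $S$, $R$, $J$ for shock, rarefaction and contact, with an arrow for the direction of motion. Up to reflection in $\xi$ there are three groups of interactions. In each, the incoming strengths are listed from left to right.
\begin{itemize}
\item \emph{Group I (head-on), strengths $f,b$:} Ia is $\fS\bS$ ($f<1<b$), Ib is $\fS\bR$ ($f,b<1$), and Ic is $\fR\bR$ ($b<1<f$).
\item \emph{Group II (with a contact), strengths $f,c$:} IIa and IIb are $\fS J$ ($f<1$), with $c<1$ and $c>1$ respectively. IIc and IId are $\fR J$ ($f>1$), with $c<1$ and $c>1$ respectively.
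\item \emph{Group III (overtaking), strengths $x,y$:} IIIa is $\bS\bS$ ($x,y>1$), IIIb is $\bS\bR$ ($y<1<x$), and IIIc is $\bR\bS$ ($x<1<y$).
\end{itemize}

\subsection{Results}
The following three theorems are due to Chen, Endres and Jenssen \cite{cej}.

\begin{theorem}[Group I]\label{thI}
In a head-on interaction:
\begin{itemize}
\item[(i)] $B-1\doteq b-1$.
\item[(ii)] $F-1\doteq f-1$.
\item[(iii)] $C-1\doteq bf-1$ in {\rm Ia}, $C>1$ in {\rm Ib}, and $C=1$ in {\rm Ic}.
\item[(iv)] No vacuum forms in {\rm Ia} or {\rm Ib}. In {\rm Ic} a vacuum forms if and only if $b^\zeta+f^{-\zeta}\le1$.
\end{itemize}
\end{theorem}

\begin{theorem}[Group II]\label{thII}
When a forward wave meets a contact:
\begin{itemize}
\item[(i)] $B-1\doteq(f-1)(c-1)$.
\item[(ii)] $F-1\doteq f-1$.
\item[(iii)] $c<C<1$ in {\rm IIa}, $1<C<c$ in {\rm IIb}, and $C=c$ in {\rm IIc}. In {\rm IId}, for fixed $c$, the strength $C$ decreases continuously and strictly from $c$ to $0$ as $f$ increases from $1$ to $\infty$.
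\item[(iv)] No vacuum forms in {\rm IIa}, {\rm IIb} or {\rm IId}. In {\rm IIc} a vacuum forms if and only if $f\ge\big(2/(1-\sqrt c)\big)^{1/\zeta}$.
\end{itemize}
\end{theorem}

For Group III we allow $x=1$ or $y=1$, so that $\max(x,y)\ge1$. Let $y_0$ be as in (P5), and put
\begin{gather*}
x_0=\frac1{y_0},\qquad
\hat y=\Big(\frac{1-\sqrt\zeta}2\Big)^{1/\zeta},\qquad
y_1=\Big(\frac3{4(1-a)}\Big)^{1/\zeta},\qquad
\bar x=\frac{4a^2}{1-3a}\quad(a<\tfrac13),\\
j(x)=\frac{2a}{(1-a)^2x}\Big[a(1+x)+\sqrt{a^2(1+x)^2+a(1-a)^2x}\Big],\qquad
\bar y=j(1)=\frac{2a\sqrt a}{(1-\sqrt a)^2}.
\end{gather*}

\begin{theorem}[Group III]\label{thIII}
In an interaction of two overtaking backward waves:
\begin{itemize}
\item[(i)] There is a $C^2$ function $k$ on $(0,\infty)$ such that $B-1\doteq y-k(x)$. It satisfies $k'<0$, $k(1)=1$, $k(0+)=\infty$ and $k(\infty)=\hat y$.
\item[(ii)] There is a positive continuous function $h$, defined on $[1,\infty)$ if $\gamma\le\frac53$ and on $(0,\infty)$ if $\gamma>\frac53$, such that
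\begin{equation}\label{signF}
F-1\doteq(x-1)(y-1)\big(y-h(x)\big)
\end{equation}
whenever $h(x)$ is defined. If $\gamma\le\frac53$, then $F<1$ throughout {\rm IIIc}. The function $h$ is $C^2$ wherever $x\neq1$ and $h(x)\ne1$, and it has the following properties.
\begin{itemize}
\item[(a)] If $\gamma\le\frac53$, then $h(1)=y_1$ and $h<1$ on $(1,\infty)$. If $\frac53<\gamma<2$, then $h=j>1$ on $[1,\bar x)$, $h(\bar x)=1$, and $h<1$ on $(\bar x,\infty)$. If $\gamma\ge2$, then $h=j>1$ on $[1,\infty)$. The function $j$ is strictly decreasing.
\item[(b)] If $\gamma>\frac53$, then $h=y_0$ on $(0,x_0]$, and $\bar y<h(x)<\min(y_0,\bar y/x)$ on $(x_0,1)$.
\item[(c)] $h$ has a limit $y_*>\hat y$ as $x\to\infty$. If $\gamma\ge2$, then $y_*=4a^2/(1-a)^2$. If $\gamma<2$, then $y_*$ is the unique root in $(0,1)$ of $1-y^\zeta=\sqrt\zeta\,(1-\sqrt y)$.
\item[(d)] $h(x)-k(x)\doteq x-x_0$, and the graphs of $h$ and $k$ meet exactly at $(x_0,y_0)$. For $x\ne1$, both $k(x)-1/x$ and $h(x)-1/x$ also have the sign of $x-x_0$.
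\end{itemize}
\item[(iii)] $C<1$ in {\rm IIIa}, and $C>1$ in {\rm IIIb} and {\rm IIIc}.
\item[(iv)] No vacuum forms in {\rm IIIa} or {\rm IIIc}. In {\rm IIIb} a vacuum forms if and only if
\[
y\le V(x):=\Big[\frac12\Big(1-\frac{v(x)}\nu\Big)\Big]^{1/\zeta},\qquad
v(x)=\frac{\nu\sqrt{x+a}+\kappa(x-1)}{\sqrt{x+ax^2}}.
\]
The function $V$ increases strictly from $0$ to $\hat y$ on $(1,\infty)$.
\end{itemize}
\end{theorem}

Part (ii) gives the following types for the reflected (forward) wave. Here ``below'' and ``above'' refer to the graph of $h$.
\begin{center}
\begin{tabular}{c|c|c|c}
&IIIa&IIIb&IIIc\\\hline
$\gamma\le5/3$&$R$&$R$ below, $S$ above&$S$\\
$5/3<\gamma<2$&$S$ below, $R$ above&$R$ below, $S$ above&$R$ below, $S$ above\\
$\gamma\ge2$&$S$ below, $R$ above&$R$&$R$ below, $S$ above
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thI}}\label{s:I}

Normalize the middle state and put $d=1/f$. Both incoming waves move into this state, so \eqref{curves} gives
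\[
\cF(p)=\Phi(p,d)+\Phi(p,b),\qquad p_*=dB=bG,\qquad s_r-s_l=\sigma(b)-\sigma(d).
\]

\subsection*{Parts (i) and (ii)}
We have $\cF(d)=\Phi(d,b)-\Phi(d,1)\doteq b-1$ by (P1). So $B-1\doteq b-1$ by \eqref{test}. By symmetry $G-1\doteq d-1$, which is (ii).

\subsection*{Part (iii)}
Since $\psi(q)\doteq M(q)-1\doteq q-1$,
\[
G-d\doteq\cF(db)=\psi(d)\big(1-M(b)\big)+\psi(b)\big(1-M(d)\big)\doteq-(d-1)(b-1).
\]
In Ia this gives $1<G<d$. With $t=bf$ we have $b=td$ and $B=tG$, so \eqref{entropy} reads
\[
\tfrac12\log C=\big[\sigma(td)-\sigma(d)\big]-\big[\sigma(tG)-\sigma(G)\big].
\]
This vanishes for $t=1$ and is positive for $t>1$ by (P2). The case $t<1$ follows by reflection, which inverts both $t$ and $C$. In Ib we have $b,B<1<d<G$, so $\frac12\log C=\sigma(G)-\sigma(d)>0$. In Ic all four values of $\sigma$ vanish, so $C=1$.

\subsection*{Part (iv)}
In Ia and Ib we have $G>1$, so there is no vacuum. In Ic, $\cF(0)=2\nu(d^\zeta+b^\zeta-1)$. \qed

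\section{Proof of Theorem \ref{thII}}\label{s:II}

Again normalize the middle state and put $d=1/f$. Then $w_l=M(d)$, $w_r=\sqrt c$, and
\[
\cF(p)=\Phi(p,d)-\sqrt c\,\psi(p),\qquad p_*=G=dB,\qquad
\tfrac12\log\frac Cc=\sigma(G)-\sigma(d)-\sigma(B).
\]

\subsection*{Parts (i) and (ii)}
These follow from \eqref{test}, because $\cF(d)=(1-\sqrt c)\psi(d)$ and $\cF(1)=\Phi(1,d)-\Phi(1,1)\doteq d-1$.

\subsection*{Part (iii)}
Suppose first that $d>1$, so that $G>1$. Solving $\cF(G)=0$ for $\sqrt c$ and inserting the result in \eqref{speed} gives
\[
\sqrt C=\frac{M(G)}{\psi(G)}\cdot\frac{\psi(d)/M(d)-\psi(B)}{M(B)} .
\]
In IIa we have $B>1$ and $G>d$. The second factor is then less than $\psi(d)/M(d)$, which is less than $\psi(G)/M(G)$ by (P1). So $C<1$. Also $C>c$, since $\sigma(dB)>\sigma(d)+\sigma(B)$. In IIb we have $B<1<G<d$. Both comparisons are reversed, so $C>1$. Also $C<c$, since $\sigma(B)=0$ and $\sigma(G)<\sigma(d)$.

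Now let $d<1$, so that $G<1$ and $C=c\exp(-2\sigma(B))$. In IIc we have $B<1$, so $C=c$. In IId we have $B>1$, and $\cF(dB)=0$ becomes
\begin{equation}\label{IId}
\sqrt c\,B^\zeta+\psi(B)/\nu=1+(\sqrt c-1)f^\zeta .
\end{equation}
The two sides increase continuously and strictly from $\sqrt c$ to $\infty$ as $B$ and $f$, respectively, run from $1$ to $\infty$. Hence $B$ increases with $f$ from $1$ to $\infty$, and the claim follows from (P2).

\subsection*{Part (iv)}
In IIa, IIb and IId one of $G$, $B$ exceeds $1$, so there is no vacuum. In IIc, $\cF(0)=\nu(2f^{-\zeta}-1+\sqrt c)$. \qed

\section{Proof of Theorem \ref{thIII}: setup and part (i)}\label{s:IIIi}

\subsection{Setup}
Normalize the left state. Applying \eqref{curves} twice gives
\[
p_r=xy,\qquad w_r=M(x)M(y),\qquad s_r=\sigma(x)+\sigma(y),\qquad p_*=B=xyG,
\]
and
\begin{equation}\label{FIII}
\begin{aligned}
\cF(p)&=\psi(x)+M(x)\psi(y)-\psi(p)-M(x)M(y)\psi\Big(\frac p{xy}\Big)\\
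&=\psi(x)-\psi(p)+M(x)\Phi(p/x,y).
\end{aligned}
\end{equation}

\subsection{The transmitted wave}
By \eqref{test},
\[
B-1\doteq K(x,y):=\frac{\psi(x)}{M(x)}+\Phi(1/x,y).
\]
By (P1), $K$ is $C^2$ and both of its partial derivatives are positive. For fixed $x$, $K\to\infty$ as $y\to\infty$. Also $K\to-\infty$ as $y\to0$, because $M(y)\psi(1/(xy))$ grows like $y^{\zeta-1/2}$. So $K\doteq y-k(x)$ for a $C^2$ function $k$ with $k'<0$, and $K(1,1)=0$ gives $k(1)=1$.

Now fix $y$. As $x\to0$ we have $K\to-\infty$, so $k(0+)=\infty$. As $x\to\infty$,
\[
K\to\nu\sqrt\zeta+\Phi(0,y)\doteq y-\hat y,
\]
so $k(\infty)=\hat y$. This proves (i).

\section{Proof of Theorem \ref{thIII} part (ii)}\label{s:IIIii}

Since $F>1$ means $p_*<xy$, \eqref{test} gives
\[
F-1\doteq-\cF(xy)=H(x,y):=\psi(xy)-\psi(x)-M(x)\psi(y).
\]
The function $H$ is $C^2$ and vanishes on the lines $x=1$ and $y=1$.

\subsection{Two shocks}

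\begin{lemma}\label{key}
The function $j$ is strictly decreasing, and
\begin{align}
H(x,y)&\doteq y-j(x)&&(x,y>1),\label{Ha}\\
\del_yH(x,1)&\doteq 1-j(x)\doteq(1-3a)x-4a^2&&(x>1),\label{Hb}\\
\del_xH(1,y)&\doteq y-\bar y&&(y>1).\label{Hc}
\end{align}
Moreover, $\bar y-1\doteq\gamma-\frac53$.
\end{lemma}

\begin{proof}
Let $x,y\ge1$, not both equal to $1$. The jumps of $p$ and of $-\tau$ across the two incoming shocks are
\[
\pi_1=x-1,\quad\pi_2=x(y-1),\qquad
\theta_1=1-\phi(x),\quad\theta_2=\phi(x)\big(1-\phi(y)\big).
\]
For $q\ge1$ we have $1-\phi(q)=(1-a)(q-1)/(q+a)$ and $\psi(q)^2=(q-1)(1-\phi(q))$. Hence
\[
\Delta:=\psi(x)+M(x)\psi(y)=\sqrt{\pi_1\theta_1}+\sqrt{\pi_2\theta_2}.
\]
Lagrange's identity
\[
\Delta^2=(\pi_1+\pi_2)(\theta_1+\theta_2)-\big(\sqrt{\pi_2\theta_1}-\sqrt{\pi_1\theta_2}\big)^2
\]
therefore gives
\[
\psi(xy)^2-\Delta^2=\big(\sqrt{\pi_2\theta_1}-\sqrt{\pi_1\theta_2}\big)^2-(xy-1)\big(\phi(xy)-\phi(x)\phi(y)\big).
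\]
Put
\[
\omega=\frac{(1-a)(x-1)(y-1)}{(x+a)(y+a)},\qquad T=\sqrt{xy+ax}+\sqrt{1+ax}.
\]
Then $\pi_2\theta_1=\omega(xy+ax)$ and $\pi_1\theta_2=\omega(1+ax)$, so the square on the right equals $\omega(xy-1)^2/T^2$. Clearing denominators shows that
\begin{equation}\label{three}
\phi(xy)-\phi(x)\phi(y)=\omega\,\frac{a(xy-1)}{xy+a}.
\end{equation}
Consequently
\[
\big(\psi(xy)+\Delta\big)H=\omega(xy-1)^2\Big[\frac1{T^2}-\frac a{xy+a}\Big]
=\frac{\omega\,xy\,(xy-1)^2}{T^2(xy+a)}\,D(x,y),
\]
where
\[
D(x,y)=\frac{xy+a-aT^2}{xy}
=1-a-\frac{2a^2}y-2a\sqrt{\Big(\frac1y+\frac a{y^2}\Big)\Big(a+\frac1x\Big)}.
\]
Thus
\begin{equation}\label{factor}
H=(x-1)(y-1)\,D\,W,
\end{equation}
where $W$ is continuous and positive on $[1,\infty)^2\setminus\{(1,1)\}$.

The last expression for $D$ is strictly increasing in $x>0$ and in $y>0$, and it runs from $-\infty$ to $1-a$ as $y$ runs from $0$ to $\infty$. So $D$ vanishes at exactly one $y$ for each $x$, and this zero decreases strictly with $x$. Squaring shows that the zero is a root of
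\[
(1-a)^2xy^2-4a^2(xy+y+a).
\]
The only positive root of this quadratic is $j(x)$, so $D\doteq y-j(x)$. Evaluating the quadratic at $y=1$ gives $1-j(x)\doteq(1-3a)x-4a^2$. For $x=1$ the right side is $(1+a)(1-4a)$, which proves the last assertion.

Now \eqref{Ha} follows from \eqref{factor}. For \eqref{Hb}, divide \eqref{factor} by $y-1$ and let $y\downarrow1$. For \eqref{Hc}, divide by $x-1$ and let $x\downarrow1$.
\end{proof}

\subsection{A shock and a rarefaction: $y<1<x$}\label{ss:b}
Fix $x>1$. For $0<y\le1$,
\[
\del_yH=\nu\zeta\,x^\zeta y^{\zeta-1}\big[g(xy)-e^{\sigma(x)}\big].
\]
By (P4), and since $\sigma(x)>0$, the bracket is negative while $xy\le q_1$ and strictly increasing afterwards. By \eqref{Hb} its sign at $y=1$ is that of $1-j(x)$. Furthermore, by (P3),
\[
H(x,0+)=\big(M(x)-1\big)\big(\nu-\lambda(x)\big)>0=H(x,1).
\]

If $j(x)\ge1$, then $\del_yH<0$ on $(0,1)$, so $H>0$ there. In this case put $h(x)=j(x)$. If $j(x)<1$, then $H(x,\cdot)$ first decreases and then increases on $(0,1)$. It therefore has exactly one zero in $(0,1)$, and $\del_yH<0$ at that zero. In this case let $h(x)$ be this zero.

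In both cases \eqref{signF} holds for $y<1$ by construction, and for $y>1$ by \eqref{Ha}. For $x>1$, property (a) follows from the sign of $1-j(x)$ given in \eqref{Hb}.

\subsection{A rarefaction and a shock: $x<1<y$}\label{ss:c}
Let $Z(q)=q^{-\zeta}(\psi(q)+\nu)$, so that $Z=\nu$ on $(0,1]$. For $x\le1$,
\[
H(x,y)=(xy)^\zeta\big[Z(xy)-Z(y)\big].
\]
Differentiating at $x=1$ and using \eqref{Hc}, we get
\[
Z'(y)\doteq y-\bar y\qquad(y>1).
\]
If $\gamma\le\frac53$, then $\bar y\le1$, so $Z$ is strictly increasing on $[1,\infty)$. Hence $H<0$ throughout IIIc.

Let $\gamma>\frac53$ and fix $x<1$. The difference $Z(xy)-Z(y)$ is positive for $1<y\le\bar y$ and negative for $y\ge\bar y/x$. In between, its derivative $xZ'(xy)-Z'(y)$ is negative. So it has exactly one zero $h(x)$ in $(1,\infty)$. This zero is simple, \eqref{signF} holds, and
\begin{equation}\label{squeeze}
\bar y<h(x)<\bar y/x .
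\end{equation}
For $q>1$ we have $\alpha(q)=q^\zeta(\nu-Z(q))$, so $Z(q)-\nu\doteq q-y_0$ by (P5). Thus $Z(xy_0)-Z(y_0)$ is zero for $x\le x_0$ and negative for $x_0<x<1$. This proves (b).

\subsection{Regularity and limits of $h$}
By \eqref{signF}, for $x\neq1$ and $y\ne1$ the sign of $H(x,y)$ tells on which side of $y$ the value $h(x)$ lies. Since $H$ is continuous, $h$ is continuous for $x\ne1$. Where also $h(x)\ne1$, either $h=j$ nearby or $h(x)$ is a simple zero of $H(x,\cdot)$. So $h$ is $C^2$ there. It remains to find the limits at $1$ and $\infty$.

If $\gamma>\frac53$, then $h(1-)=\bar y$ by \eqref{squeeze} and $h(1+)=j(1)=\bar y$, and we put $h(1)=\bar y$. If $\gamma\le\frac53$, fix $y<1$. For $1<x<1/y$,
\[
H(x,y)=\nu\big(M(x)-x^\zeta\big)(1-y^\zeta)+\alpha(x).
\]
The expansions \eqref{Mexp} and \eqref{aexp} below give
\[
\lim_{x\downarrow1}\frac{H(x,y)}{(x-1)^3}=\frac{\nu\zeta(1-a)}{6(1+a)^2}\big(y_1^\zeta-y^\zeta\big).
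\]
Since $h<1$ on $(1,\infty)$ and $y_1\le1$, it follows that $h(1+)=y_1$, and we put $h(1)=y_1$. This completes the proof of (a) and of continuity.

If $\gamma\ge2$, then $h(\infty)=j(\infty)=4a^2/(1-a)^2\ge1$. If $\gamma<2$, then for fixed $y<1$,
\[
\lim_{x\to\infty}\frac{H(x,y)}{\sqrt x}=\frac\kappa{\sqrt\zeta}\Big[1-y^\zeta-\sqrt\zeta\,(1-\sqrt y)\Big].
\]
As a function of $\sqrt y$, the bracket is strictly convex, is positive at $0$, and vanishes at $1$ with slope $\sqrt\zeta-2\zeta$. This slope is positive because $\zeta<\frac14$. So on $(0,1)$ the bracket has the sign of $y_*-y$ for a unique $y_*\in(0,1)$, and $h(\infty)=y_*$. Finally, $y_*^\zeta>1-\sqrt\zeta>\hat y^\zeta$. This proves (c).

\subsection{Relative position of the curves}
Let $x\ne1$. By (P5),
\[
H(x,1/x)=M(x)\,\alpha(1/x)\doteq x-x_0 .
\]
At the point $(x,1/x)$ we have $B=G$, so $k(x)-1/x\doteq1-B\doteq H(x,1/x)$ by part (i). By \eqref{signF}, also $h(x)-1/x\doteq H(x,1/x)$. At the point $(x,h(x))$ we have $G=1$ and $B=xh(x)$, so
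\[
h(x)-k(x)\doteq xh(x)-1\doteq x-x_0 .
\]
For $x=1$ we have $h(1)-k(1)\doteq\gamma-\frac53\doteq1-x_0$. Since $k(x_0)=1/x_0=y_0$, this proves (d) and completes the proof of (ii).

\begin{remark}
On the basis of numerical plots it is suggested in \cite[Section 7.1]{cej} that $h$ is decreasing when $\gamma<\frac53$. This fails for $\gamma$ close to $1$. If $\gamma\le\frac{13}{12}$, then $\zeta<a\le\frac1{25}$, so
\[
y_*^\zeta>1-\sqrt\zeta>\tfrac45>\tfrac{25}{32}\ge y_1^\zeta ,
\]
and therefore $h(\infty)>h(1)$. The theorems of \cite{cej} do not depend on this monotonicity.
\end{remark}

\section{Proof of Theorem \ref{thIII} parts (iii) and (iv)}\label{s:IIIiii}

\subsection{The outgoing contact}
Here \eqref{entropy} reads
\begin{equation}\label{CIII}
\tfrac12\log C=\sigma(x)+\sigma(y)+\sigma(G)-\sigma(B).
\end{equation}

\emph{Cases} IIIb \emph{and} IIIc. Let $z=\max(x,y)>1$ be the strength of the incoming shock. By \eqref{FIII},
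\begin{align*}
\cF(x)&=M(x)\Phi(1,y)<0&&\text{in IIIb},\\
\cF(y)&=\psi(x)+\big(M(x)-1\big)\psi(y)-M(x)M(y)\psi(1/x)<0&&\text{in IIIc}.
\end{align*}
So $B<z$, and \eqref{CIII} gives $\frac12\log C\ge\sigma(z)-\sigma(B)>0$.

\emph{Case} IIIa. By part (i) we have $B>1$, so there is no vacuum. If $G\ge1$, then $\sigma(B)=\sigma(xyG)>\sigma(x)+\sigma(y)+\sigma(G)$ by (P2), and so $C<1$.

If $G<1$, then $\psi(G)<0$, and $\cF(B)=0$ gives
\[
\psi(B)>\psi(x)+M(x)\psi(y).
\]
In particular $B>x$ and $B>y$. Writing $\psi=\lambda\,(M-1)$ and using (P3), we obtain
\begin{align*}
\lambda(B)\big(M(B)-1\big)&>\lambda(x)\big(M(x)-1\big)+\lambda(y)M(x)\big(M(y)-1\big)\\
&>\lambda(B)\big(M(x)M(y)-1\big).
\end{align*}
Hence $M(B)>M(x)M(y)>M(x)M(y)M(G)$, and $C<1$ by \eqref{speed}. This proves (iii).

\subsection{Vacuum}
Let $v=(\psi+\nu)/M>0$; for $x>1$ this is the function in the statement. By \eqref{FIII},
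\[
\cF(0)/M(x)=v(x)+\Phi(0,y).
\]
This is positive if $y>1$. If $y<1<x$, it equals $v(x)+\nu(2y^\zeta-1)$, which gives the stated criterion. For $x>1$,
\[
\nu-v=(1-1/M)(\nu-\lambda)
\]
is a product of two positive, strictly increasing functions. As $v(1)=\nu$ and $v(\infty)=\nu\sqrt\zeta$, the function $V$ increases strictly from $0$ to $\hat y$. The proof of Theorem \ref{thIII} is complete. \qed

\section{Properties of the auxiliary functions}\label{s:aux}

We prove Lemma \ref{aux}.

\subsection{The functions $g$ and $\alpha$: (P4) and (P5)}
Extend the shock branch of $\psi$ to all $q>0$ as $\psi_S(q)=\kappa(q-1)/\sqrt{q+a}$. Put
\[
g_S(q)=\frac{q^{1-\zeta}\psi_S'(q)}{\nu\zeta}
=\frac{\sqrt{1+a}}2\cdot\frac{q^{1-\zeta}(q+2a+1)}{(q+a)^{3/2}}.
\]
Then $g_S(1)=1$ and, with $\hat q=2a(2a+1)/(1-a)$,
\begin{equation}\label{gprime}
\frac{qg_S'}{g_S}=\frac1{1+a}+\frac q{q+2a+1}-\frac{3q}{2(q+a)}
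=\frac{(1-a)(q-1)(q-\hat q)}{2(1+a)(q+a)(q+2a+1)}.
\end{equation}
Since $g=1$ on $(0,1]$ and $g=g_S$ on $[1,\infty)$, (P4) holds with $q_1=\max(1,\hat q)$. Also $g$ is positive and $C^1$, so $\psi$ is $C^2$ with $\psi'>0$.

Let $\beta(q)=\psi_S(q)-\nu(q^\zeta-1)$. Substitution in \eqref{defs} gives $\alpha=\beta$ on $(0,1]$ and $\alpha=-\beta$ on $[1,\infty)$. We have $\beta'=\nu\zeta q^{\zeta-1}(g_S-1)$. Since $(1-a)(1-\hat q)=(1+a)(1-4a)$, \eqref{gprime} yields
\begin{equation}\label{aexp}
\beta(q)=\frac{\nu\zeta(1-4a)}{24(1+a)^2}(q-1)^3+O\big((q-1)^4\big).
\end{equation}

Count zeros in $(0,\infty)$ with multiplicity. The function $g_S'$ has two, so by Rolle's theorem $\beta$ has at most four. Three of them are at $q=1$. The total is even, because $\beta(0+)=\nu(1-\sqrt\zeta)>0$ and $\beta(\infty)=\infty$. So $\beta(q)$ equals $(q-1)^3(q-y_0)$ times a positive analytic function, for some $y_0>0$. By \eqref{aexp}, $1-y_0\doteq1-4a$. This is (P5).

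\subsection{The functions $\sigma$ and $\Phi$: (P1) and (P2)}
Let $m(q)=qM'(q)/M(q)$. Then $m=\zeta$ on $(0,1)$, and
\[
m(q)=\frac12-\frac{1-a^2}{2\big(1+a^2+a(q+1/q)\big)}\qquad(q>1).
\]
So $m$ increases strictly from $\zeta$ to $\frac12$ on $[1,\infty)$, and $m'(1)=0$. In particular $M$ is $C^2$ and $M'>0$. The derivative of $\sigma$ with respect to $\log q$ is $m-\zeta$. Hence, on $[1,\infty)$, $\sigma$ is a strictly increasing and strictly convex function of $\log q$, which gives (P2). Expanding $m$ at $q=1$ and integrating, we also get
\begin{equation}\label{Mexp}
M(q)-q^\zeta=\frac{\zeta(1-a)}{6(1+a)^2}(q-1)^3+O\big((q-1)^4\big)\qquad(q\downarrow1).
\end{equation}

Next,
\[
r\psi'(r)>m(q)\psi(r)\qquad\text{for all }q,r>0.
\]
For $r\le1$ this holds because $\psi(r)\le0$. For $r>1$ it holds because
\[
\frac{r\psi'(r)}{\psi(r)}=\frac r{r-1}-\frac r{2(r+a)}>\frac12>m(q).
\]
Taking $r=q$ gives $(\psi/M)'>0$. Taking $r=p/q$ gives
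\[
\del_q\Phi=\psi'(q)+\frac{M(q)}q\big[r\psi'(r)-m(q)\psi(r)\big]>0 .
\]
Finally, $\del_p\Phi<0$ because $\psi'>0$. This proves (P1).

\subsection{The function $\lambda$: (P3)}
For $q>1$ we have $M^2-1=a(q^2-1)/(q+a)$. With $t=q/(q+1)$ and $\chi(t)=\sqrt{t-(1-a)t^2}$, it follows that
\[
\lambda(q)=\frac\kappa a\cdot\frac{\sqrt{q(1+aq)}+\sqrt{q+a}}{q+1}
=\frac\kappa a\big[\chi(t)+\chi(1-t)\big].
\]
The function $\chi$ is strictly concave on $[0,1]$. So the right side is strictly concave and symmetric about $t=\frac12$, where it equals $\nu$. It is therefore strictly decreasing for $t>\frac12$, that is, for $q>1$. This proves (P3). \qed

\end{document}
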